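\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\r}{{\bf r}}
\renewcommand{\k}{{\bf k}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Can currents melt a glass that Brownian motion cannot?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended mode coupling theories attribute the loss of the ideal glass transition to couplings between density and currents. Cates and Ramaswamy argued on physical grounds that these couplings are negligible. We replace that argument by inequalities between exact density correlators, uniform in system size. The nonergodicity parameter of a Newtonian fluid is never smaller than that of its Brownian counterpart. For smooth finite-range repulsions, with either a drag or a momentum-conserving viscous friction, the two parameters are equal. With drag, structural relaxation times $\tau$ agree to within a factor of order $\sqrt{\ln\tau}$. No closure, spectral gap or decay of correlations is assumed.
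\end{abstract}

\maketitle

Standard mode coupling theory (sMCT) predicts that a dense fluid arrests, and that it does so at the same state point under Newtonian and Brownian dynamics \cite{szamellowen}. Real liquids go on relaxing beyond that point. The extended theories of Das and Mazenko \cite{dasmazenko} and of G\"otze and Sj\"ogren \cite{goetzesjoegren} (eMCT1 and eMCT2) explain this by coupling the density to currents, a channel that Brownian particles lack.

Cates and Ramaswamy (CR) \cite{cr} disputed the explanation. They isolated the kinetic-stress terms in the memory function and argued that these are negligible, provided velocities and heat relax quickly and long-time tails are unimportant. Andreanov et al.\ \cite{abl} raised separate objections based on time reversal. Das and Mazenko rejected both critiques \cite{reply}. They denied that their theory has the memory function CR assigned to it, and gave a nonperturbative argument that fluctuating hydrodynamics cannot arrest. Insensitivity to the microscopic dynamics is seen in simulations \cite{simulations} and in the solution for infinite dimension \cite{mkz}, but we know of no proof for a fluid in finite dimension.

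The closest rigorous results concern other quantities. Hairer and Pavliotis \cite{hp} showed that inertia lowers the diffusivity of one particle in a periodic potential. Eberle and L\"orler \cite{el} showed that inertia can at best reduce the global relaxation time of a diffusion to the order of its square root. That time, however, is infinite for Newtonian motion, and it diverges with system size even in an ideal gas. Converse estimates \cite{clw,bfls,gw} start from a Poincar\'e inequality, ordinary or weak, and from pointwise control of the Hessian of the potential energy. For $N$ particles in a fluid, the spectral gap closes as $N\to\infty$ and the Hessian has eigenvalues of order $-N$ \cite{foothessian}.

In this Letter we compare the density correlators themselves, at each wavevector and frequency. We first show that the current-density term has a definite sign, opposite to that of a cutoff, and apply this to eMCT. We then bound its size uniformly in $N$, which is the harder step.

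Consider $N$ particles in a periodic box of volume $V=L^d$, with $L\ge8$ and $\rho_o=N/V$. As in CR, the pair potential $v$ is nonsingular; we take it smooth, even and of finite range. The mass, $k_BT$ and the range are set to unity. Write $U=\sum_{i<j}v(\r_i-\r_j)$, and let $p$ and $\nabla$ be the $dN$-component momentum and gradient. The generator of the motion is $\cL=\cL_0-\cS$, where
\begin{equation}
\cL_0=p\cdot\nabla-\nabla U\cdot\partial_p,\qquad
\cS=(p-\partial_p)\cdot\Gamma\,\partial_p .
\end{equation}
Here $\Gamma\ge0$ is a symmetric friction matrix, smooth in the positions. Three cases interest us: the {\em Newtonian} fluid, $\Gamma=0$; the fluid with {\em drag}, $\Gamma=\nu>0$; and the {\em viscous} fluid,
\begin{equation}
\xi\cdot\Gamma\xi=\sum_{i<j}w_{ij}|\xi_i-\xi_j|^2 ,\qquad w_{ij}=w(\r_i-\r_j),
\label{visc}
\end{equation}
where $w(\r)(1+|\r|)^a$ lies between two positive constants and $a>d$. (Distances are minimum-image distances.) The last is a form of dissipative particle dynamics \cite{dpd}. Like the model behind eMCT1, it is isothermal, Galilean invariant and momentum conserving. Its bare viscosity is finite if $a>d+2$.

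Equilibrium averages define a scalar product $\av{FG}$ and a norm $\|F\|$, in which $\cL_0$ is antisymmetric and $\cS$ is symmetric and nonnegative. The {\em Brownian} fluid has generator $-H$, where $H=\nabla^\dagger\nabla$ and $\nabla^\dagger X=\nabla U\cdot X-\nabla\cdot X$. For $\k\ne{\bf 0}$ put $A=(NS_k/2)^{-1/2}\sum_j\cos\k\cdot\r_j$, with $S_k$ the structure factor, so that $\|A\|=1$. The normalized density correlators are $\Phi(t)=\av{Ae^{t\cL}A}$ and $\Phi_B(t)=\av{Ae^{-tH}A}$. With hats denoting Laplace transforms, define for $s,z>0$
\begin{equation}
\Psi(s)=s\hat\Phi(s),\qquad \Psi_B(z)=z\av{A(z+H)^{-1}A}.
\end{equation}
These average the correlators over times $1/s$ and $1/z$, and $\Psi_B$ is increasing. The nonergodicity parameters $f$ and $f_B$ are their zero-frequency limits, taken {\em after} $N\to\infty$ along any sequence for which both functions converge.

Our first result holds whenever $\Gamma\ge\nu\ge0$, and so covers all three fluids:
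\begin{equation}
\Psi(s)\ge\Psi_B(s^2+\nu s).
\label{I}
\end{equation}
The other two need one static condition. If $n(\y)$ counts the particles within distance 3 of a point $\y$, we require
\begin{equation}
\av{e^{b\,n(\y)^2}}\le M
\label{static}
\end{equation}
with $b>0$ and $M$ independent of $N$. This holds at every density and temperature if $v\ge0$ and $v({\bf 0})>0$, as proved in \cite{footstatic}. Then, for the fluid with drag,
\begin{equation}
\begin{split}
\Psi(s)&\le\Psi_B(s^2+\nu s+Ks/\nu)+Cs/\nu,\\
K&=C\sqrt{\ln[e+1/(\nu s)]}.
\end{split}
\label{II}
\end{equation}
For the viscous fluid, when $s\le1$ and $L\ge2s^{-1/(2a)}$,
\begin{equation}
\Psi(s)\le\Psi_B(s^\theta)+Cs^\theta,\qquad\theta=\frac{d}{16a(5a+3)}.
\label{III}
\end{equation}
Throughout, $C$ denotes constants depending only on $d$, $k$, $\rho_o$, $b$, $M$, $\kappa=\max|\nabla\nabla v|$, a positive lower bound on $S_k$, and in the viscous case the bounds on $w$. They never depend on $N$, $s$, $z$ or $\nu$.

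Letting $N\to\infty$ and then $s\to0$ gives
\begin{equation}
f\ge f_B\ \ \mbox{(Newtonian)},\quad f=f_B\ \ \mbox{(drag, viscous)}.
\label{f}
\end{equation}
The inequalities also apply when there is no strict arrest. For $0<c<1$ let $\tau(c)$ be the first $t$ at which $\Psi(1/t)\le c$, and define $\tau_B(c)$ likewise. Then (\ref{I}) gives $\tau^2\ge\tau_B(1+\nu\tau)$, and hence the first line of
\begin{equation}
\begin{split}
\tau(c)&\ge\max[\sqrt{\tau_B(c)},\,\nu\tau_B(c)],\\
\tau(c+\epsilon)&\le C_\nu\,\tau_B(c)\sqrt{\ln\tau_B(c)}\quad\mbox{(drag)}.
\end{split}
\label{times}
\end{equation}
The second line holds for any $\epsilon>0$ once $\tau_B(c)$ is large enough, with $C_\nu$ depending also on $\nu$. To obtain it, set $1/s$ equal to its right side; the argument of $\Psi_B$ in (\ref{II}) is then at most $1/\tau_B(c)$.

We now derive (\ref{I}). The method is to sort functions by their Hermite degree in $p$, as in Refs.\ \cite{hp,bfls}; truncation by degree is a known source of resolvent bounds \cite{lqsy}. Our trial functions are smooth in the positions and polynomial in $p$, so they lie in the domains of $\cL$ and $\cL^\dagger$. For a vector field $X$ on configuration space let
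\begin{equation}
J[X]=\sum_{\alpha\beta}(p_\alpha p_\beta-\delta_{\alpha\beta})\,\partial_\alpha X_\beta .
\end{equation}
This has degree two, and is orthogonal to all functions constant or linear in $p$. The kinetic-stress term $\Delta{\cal T}_\k$ of CR is exactly $J[\nabla\rho_\k]$, where $\rho_\k=\sum_je^{i\k\cdot\r_j}$. Direct calculation gives
\begin{equation}
\cL_0(p\cdot X)=J[X]-\nabla^\dagger X,\qquad\cS(p\cdot X)=p\cdot\Gamma X .
\label{algebra}
\end{equation}
Put $H_s=\nabla^\dagger(s+\Gamma)^{-1}\nabla$ and $\psi=(s+H_s)^{-1}A$. Take $X=(s+\Gamma)^{-1}\nabla\psi$ and $J=J[X]$. By (\ref{algebra}), $(s-\cL)(\psi+p\cdot X)=A-J$. In terms of $\cR=(s-\cL)^{-1}$, this equation and its image under $p\to-p$ read
\[
\cR A=\psi+p\cdot X+\cR J,\quad \cR^\dagger A=\psi-p\cdot X+\cR^\dagger J.
\]
The first gives $\hat\Phi=\av{A\psi}+\av{J\cR^\dagger A}$. Inserting the second yields
\begin{equation}
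\hat\Phi(s)=\av{A(s+H_s)^{-1}A}+\av{J\cR J}.
\label{split}
\end{equation}
The first term is what remains if products of momenta are replaced by their equipartition values, as CR proposed. The second is the entire correction. It is the autocorrelation of a dressed kinetic stress under the true dynamics, with sound, heat and long-time tails included. Writing $F=\cR J$, it equals $\av{F(s+\cS)F}\ge0$. Finally $H_s\le H/(s+\nu)$, and inversion reverses operator order. This proves (\ref{I}).

The case $\nu=0$ needs even less. Take any stationary Markov dynamics in which configurational observables $u$ obey $\av{u\cL u}=0$ and $\|\cL u\|^2=\av{uHu}$. Stationarity gives $s\|\cR^\dagger A\|^2\le\hat\Phi(s)$. Since $\av{Au}=\av{(\cR^\dagger A)(s-\cL)u}$, the Cauchy--Schwarz inequality gives
\begin{equation}
\av{Au}^2\le s^{-1}\hat\Phi(s)\,\av{u(s^2+H)u}.
\end{equation}
Choosing $u=(s^2+H)^{-1}A$ returns $\Psi(s)\ge\Psi_B(s^2)$. Both conditions follow from $\dot\r_j={\bf p}_j$ and Maxwellian momenta, so hard cores are covered. So is any regularization of fluctuating hydrodynamics that keeps $\dot\rho=-\nabla\cdot{\bf g}$ and a stationary Gaussian momentum density ${\bf g}$ of zero mean and variance $\rho$. There $\av{uHu}=\av{\int\rho\,|\nabla\,\delta u/\delta\rho|^2}$, which defines the Dean--Kawasaki dynamics \cite{dean} with the same distribution of $\rho$. A harmonic normal mode gives equality, so at this level of generality the bound is optimal.

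Let us compare this with eMCT. When the sMCT kernel diverges, both extended theories give $\hat\Phi\simeq1/(s+\delta_k)$ at small $s$, with $\delta_k>0$ the cutoff rate \cite{goetzesjoegren,reply}. Suppose only that $\hat\Phi(s)\le\tau_c$ at small $s$. Since $e^{-tH}\le(1+tH)^{-1}$, at late times
\begin{equation}
\Phi_B(t)\le\Psi_B(1/t)\le\Psi(t^{-1/2})\le\tau_c/\sqrt t .
\label{transfer}
\end{equation}
Any cutoff of the inertial glass therefore also melts the Brownian one. {\em A theory that cuts off the transition when currents are present, but leaves the same particles arrested under Brownian motion, violates an exact inequality.} No memory function enters this argument, so the objection of Ref.\ \cite{reply} to CR does not apply. If fluctuating hydrodynamics cannot arrest, as claimed there, then neither can the Dean--Kawasaki model, which has no momentum field.

We turn to the upper bounds. For any $z>0$ let $u=(z+H)^{-1}A$, and from now on take $X=\nabla u$ and $J=J[X]$. The function $\varphi=\cR A$ obeys $\hat\Phi=\av{\varphi(s+\cS)\varphi}$. Testing $(s-\cL)\varphi=A$ against $p\cdot X$ and using (\ref{algebra}) gives
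\[
\av{\varphi Hu}=\av{\varphi\,[p\cdot(s+\Gamma)X+J]}.
\]
Hence $\hat\Phi=\av{\varphi h}$ with $h=zu+p\cdot(s+\Gamma)X+J$, and Cauchy--Schwarz gives $\hat\Phi\le\av{h(s+\cS)^{-1}h}$. Because $\cS$ preserves degree,
\begin{equation}
\begin{split}
\Psi(s)\le{}&z^2\|u\|^2+s\av{X\cdot(s+\Gamma)X}\\
&+s\av{J(s+\cS)^{-1}J}.
\end{split}
\label{upper}
\end{equation}
This is to be compared with $\Psi_B(z)=z^2\|u\|^2+z\|X\|^2$. By Wick's theorem $\|J\|^2=2\|\nabla\nabla u\|^2$, and $\cS$ acts on the matrix $\nabla\nabla u$ inside $J$ as $\Gamma\otimes1+1\otimes\Gamma$.

To control $\nabla\nabla u$ we use Bochner's identity, as in Refs.\ \cite{clw,bfls}. Let $U''$ be the Hessian, and let $H$ act componentwise on a vector field $Z$. From $[\partial_\alpha,\partial^\dagger_\beta]=U''_{\alpha\beta}$,
\begin{equation}
\begin{split}
\av{Z\cdot(H+U'')Z}={}&\|\nabla^\dagger Z\|^2\\
&+\tfrac12\sum_{\alpha\beta}\|\partial_\alpha Z_\beta-\partial_\beta Z_\alpha\|^2 .
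\end{split}
\label{bochner}
\end{equation}
If particle $i$ has $n_i$ neighbors within unit distance, then $|Z\cdot U''Z|\le2\kappa\sum_in_i|Z_i|^2$. Taking $Z=\nabla u$ and using $\|Hu\|\le1$,
\begin{equation}
\|\nabla\nabla u\|^2\le1+2\kappa\sum_i\av{n_i|\nabla_iu|^2}.
\label{hess}
\end{equation}
The difficulty is that a large sample always contains crowded spots, and the slow variable $u$ might be most sensitive just there. We exclude this by proving
\begin{equation}
\sum_i\av{n_i|\nabla_iu|^2}\le C\sqrt{\ln(e+1/z)}\,\|\nabla u\|^2+C .
\label{key}
\end{equation}
The proof splits $u$ into responses to local sources. We show that each response has little weight on crowded spots and little weight far from its source.

Let $\chi\ge0$ be smooth, with unit integral and support in the unit ball. Define
\[
A_\x=\sum_j\chi(\r_j-\x)\cos\k\cdot\r_j,\qquad u_\x=(z+H)^{-1}A_\x ,
\]
so that $u=(NS_k/2)^{-1/2}\int d\x\,u_\x$. Suppressing the label $\x$, write
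\[
Y=\nabla u_\x,\quad\sigma_i=\ell+|\r_i-\x|,\quad\ell=\ell_0(1+1/z),
\]
with $\ell_0\ge3$ a constant chosen below. Since $\int d\x\,\sigma_i^{-d-1}\le C$, Cauchy--Schwarz gives, in every configuration,
\begin{equation}
|\nabla_iu|^2\le\frac CV\int d\x\,\sigma_i^{d+1}|Y_i|^2 .
\label{assemble}
\end{equation}
This step uses no cancellation between different $\x$, which is why no decay of correlations is needed.

Consider first the crowded spots. The operator $z(z+H)^{-1}$ is Markovian, so it contracts the norm $\|F\|_4=\av{F^4}^{1/4}$. With (\ref{static}), this gives $\|u_\x\|_4\le C\ell$ and $\|Hu_\x\|_4\le C$. For any Lipschitz function $g$ of the positions, integration by parts gives
\[
\av{g^2|Y|^2}=\av{g^2u_\x Hu_\x}-2\av{gu_\x\nabla g\cdot Y}.
\]
The last term is at most $\frac12\av{g^2|Y|^2}+2\av{u_\x^2|\nabla g|^2}$ in modulus. H\"older's inequality then yields the Caccioppoli-type bound
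\begin{equation}
\av{g^2|Y|^2}\le C\ell^2\left(\|g\|_4^2+\|\nabla g\|_4^2\right).
\label{cacc}
\end{equation}
Let $\tilde n(\y)=\sum_j\eta(\r_j-\y)$, where $0\le\eta\le1$ is smooth, equals 1 within radius 2 and vanishes beyond radius 3. Fix $q\ge d+3$, and then $B\ge2$ with $bB^2/4\ge2q+d+2$. Set
\[
\sigma_\y=\ell+|\y-\x|,\qquad g_\y=\big(\tilde n(\y)-B\sqrt{\ln\sigma_\y}\big)_+ .
\]
Both $g_\y$ and $|\nabla g_\y|$ are at most $Cn(\y)$, and both vanish unless $n(\y)^2\ge B^2\ln\sigma_\y$. By (\ref{static}), the bracket in (\ref{cacc}) is therefore at most $C\sigma_\y^{-bB^2/4}$.

Define the excess crowding $e_i=(1+n_i-2B\sqrt{\ln\sigma_i})_+$. For every $\y$ within unit distance of $\r_i$,
\[
1+n_i\le\tilde n(\y)\le B\sqrt{\ln\sigma_\y}+1+g_\y^2\le2B\sqrt{\ln\sigma_i}+g_\y^2 .
\]
Thus $e_i\le g_\y^2$. Averaging over such $\y$ and summing over $i$,
\begin{equation}
\begin{split}
\sum_i\av{e_i\sigma_i^{2q}|Y_i|^2}&\le C\int d\y\,\sigma_\y^{2q}\av{g_\y^2|Y|^2}\\
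&\le C\ell^2\int d\y\,\sigma_\y^{-d-2}\le C .
\end{split}
\label{rare}
\end{equation}

Next we localize $Y$, using a weighted estimate of Combes--Thomas type for the Helffer--Sj\"ostrand operator $H+U''$ \cite{weights}. Differentiating the equation for $u_\x$ gives
\begin{equation}
(z+H+U'')Y=\nabla A_\x .
\label{grad}
\end{equation}
Let $W$ multiply $Y_i$ by $W_i=\sigma_i^q$. Then
\[
\begin{split}
&\av{W^2Y\cdot(H+U'')Y}=\av{WY\cdot(H+U'')WY}\\
&\ -\sum_i\av{|\nabla W_i|^2|Y_i|^2}+\tfrac12\sum_{i\ne j}\av{(W_i-W_j)^2\,Y_i\cdot U''_{ij}Y_j}.
\end{split}
\]
The first term on the right is nonnegative by (\ref{bochner}), however nonconvex $U$ may be. In the others, $|\nabla W_i|$ and, for neighbors, $|W_i-W_j|$ are at most $C\sigma_i^{q-1}$. Also $\|W\nabla A_\x\|\le C\ell^q$. Testing (\ref{grad}) against $W^2Y$ therefore gives
\[
z\|WY\|^2\le C\ell^q\|WY\|+C_1\sum_i\av{(1+n_i)\sigma_i^{2q-2}|Y_i|^2},
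\]
where $C_1$ depends only on $q$ and $\kappa$. Insert $1+n_i\le2B\sqrt{\ln\sigma_i}+e_i$. Choose $\ell_0$ so that $4BC_1\sqrt{\ln\sigma}\le\sigma$ for all $\sigma\ge\ell_0$. Since $1/\sigma_i\le z$, the logarithmic part contributes at most $z\|WY\|^2/2$. The rest is bounded by (\ref{rare}). Using $1/z\le\ell$, we obtain
\begin{equation}
\sum_i\av{\sigma_i^{2q}|Y_i|^2}\le C\ell^{2q+2}.
\label{local}
\end{equation}

To finish the proof of (\ref{key}), put $n_*=2B\sqrt{2\ln\ell}$. If $\sigma_i\le\ell^2$ then $(n_i-n_*)_+\le e_i$, and otherwise $(n_i-n_*)_+\le e_i+C\sigma_i$. In the latter case $\sigma_i^{d+2}\le\ell^{2(d+2-2q)}\sigma_i^{2q}$. So (\ref{assemble}), (\ref{rare}) and (\ref{local}) give
\[
\sum_i\av{(n_i-n_*)_+|\nabla_iu|^2}\le C+C\ell^{2d+6-2q}\le C .
\]
Since $n_*\le C\sqrt{\ln(e+1/z)}$, this establishes (\ref{key}).

For the fluid with drag, take $q=d+3$ and $z=s^2+\nu s+Ks/\nu$. Because $z\ge\nu s$, Eqs.\ (\ref{hess}) and (\ref{key}) give $\|\nabla\nabla u\|^2\le K\|X\|^2+C$, with $K$ as in (\ref{II}). The last term of (\ref{upper}) equals $2s\|\nabla\nabla u\|^2/(s+2\nu)$. Hence $\Psi(s)\le z^2\|u\|^2+z\|X\|^2+Cs/\nu$, which is (\ref{II}).

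The viscous fluid needs a further step, because long-wavelength currents are barely damped. We show that a localized force has little overlap with them. Take $q=5a$ and $1\le R\le L/2$. Define
\[
\omega_j=(1+|\r_j-\x|/R)^{-a},\quad N_R=\sum_j\omega_j,\quad G^2=\frac{N_1}{N_R},
\]
where $N_1$ is $N_R$ at $R=1$. Then $G\le1$, and $|\nabla\ln N_1|$ and $|\nabla\ln G|$ are at most $a$. Moreover $\av{N_1^8}\le C$, by (\ref{static}) and Minkowski's inequality.

For $|\x|\le R$ we have $N_R(\x)\ge2^{-a}N_R({\bf 0})$. Comparing particle by particle, we also have $\int_{|\x|\le R}d\x\,N_1(\x)\le CN_R({\bf 0})$. So $\int_{|\x|\le R}d\x\,G^2\le C$ in every configuration, and translation invariance gives
\begin{equation}
\av{G^2}\le CR^{-d}.
\label{G}
\end{equation}

Given a vector $Z$, spread its resultant over the scale $R$ by setting $Z'_j=(\omega_j/N_R)\sum_iZ_i$. Cauchy--Schwarz gives $|Z'|^2\le G^2\sum_i\sigma_i^a|Z_i|^2$. The remainder couples only to velocity differences:
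\[
(Z-Z')\cdot\xi=\sum_{ij}\frac{\omega_j}{N_R}\,Z_i\cdot(\xi_i-\xi_j).
\]
Now $\omega_j/w_{ij}\le CR^a\sigma_i^a$ and $1/N_R\le\sigma_i^a$. By (\ref{visc}), the square of the last sum is thus at most $CR^a(\xi\cdot\Gamma\xi)\sum_i\sigma_i^{2a}|Z_i|^2$, for every $\xi$. Combining the two pieces,
\begin{equation}
sZ\cdot(s+\Gamma)^{-1}Z\le C(G^2+sR^a)\sum_i\sigma_i^{2a}|Z_i|^2 .
\label{spread}
\end{equation}

In the last term of (\ref{upper}), dropping $1\otimes\Gamma$ can only increase the inverse. What remains is twice the quadratic form on the left of (\ref{spread}), summed over the columns $\nabla\nabla_ju$. The argument for (\ref{assemble}) applies to any nonnegative quadratic form, so we may use (\ref{spread}) with $Z=\nabla Y_j$. Using $|\nabla_iY_j|=|\nabla_jY_i|$ and $\sigma_j^{d+1}\sigma_i^{2a}\le\sigma_i^{4a}+\sigma_j^{4a}$, we find
\begin{equation}
s\av{J(s+\cS)^{-1}J}\le C\sup_\x\,(E_G+sR^aE_1),
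\label{JE}
\end{equation}
where $E_g=\sum_i\av{g^2\sigma_i^{4a}|\nabla Y_i|^2}$ for $g=G$ or $g=1$.

To bound $E_g$, test (\ref{grad}) against the field with components $g^2\sigma_i^{4a}Y_i$. The weights have bounded logarithmic gradients and are comparable for neighbors. After absorbing the cross term into $E_g/2$,
\begin{equation}
E_g\le C\sum_i\av{g^2\sigma_i^{4a}[(1+n_i)|Y_i|^2+|\nabla_iA_\x|^2]}.
\label{energy}
\end{equation}
The source term is at most $C\ell^{4a}\av{g^2}^{1/2}$. By the triangle inequality, both $1+n_i$ and $\sum_jw_{ij}$ are at most $C\sigma_i^aN_1$. Furthermore
\begin{equation}
\begin{split}
\sum_i\av{g^2N_1\sigma_i^{5a}|Y_i|^2}&\le\av{g^4N_1^2|Y|^2}^{1/2}\,\|WY\|\\
&\le C\ell^{5a+2}\av{g^2}^{1/8}.
\end{split}
\label{mixed}
\end{equation}
Here we used (\ref{local}), and (\ref{cacc}) with the multiplier $g^2N_1$, for which $\|g^2N_1\|_4^2\le C\av{g^2}^{1/4}$. Thus $E_g\le C\ell^{5a+2}\av{g^2}^{1/8}$.

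Finally, $X\cdot\Gamma X\le2\sum_{i\ne j}w_{ij}|X_i|^2$. So (\ref{assemble}) and (\ref{mixed}), with $g=1$, bound the middle term of (\ref{upper}) by $Cs\ell^{5a+2}$ for $s\le1$. Together with (\ref{G}) and (\ref{JE}), this gives
\begin{equation}
\Psi(s)\le\Psi_B(z)+C\ell^{5a+2}\left(R^{-d/8}+sR^a\right).
\end{equation}
The choices $R=s^{-1/(2a)}$ and $z=s^\theta$ yield (\ref{III}). This completes the proofs.

These results have limits. For Newtonian motion the comparison is one-sided, and it still allows $\tau$ to be as small as $\sqrt{\tau_B}$. The upper bounds need a bounded potential. In the viscous case they also use the algebraic tail of $w$, and the exponent $\theta$ is far from optimized. All our bounds concern Laplace transforms, so we have not shown that the correction to CR's memory function is small at each instant.

Nor do we decide whether an ideal glass exists. What (\ref{f}) and (\ref{transfer}) show is that, if the transition is cut off, it is already cut off in configuration space. The activated events proposed by CR are a candidate of that kind. Equation (\ref{II}) fits such a picture: the effective friction $\nu+K/\nu$ has the form of the Kramers turnover, with $K$ in the role of a barrier curvature. Whatever the mechanism, by (\ref{times}) inertia at fixed drag cannot lower the apparent barrier $\ln\tau$, and can raise it only by $\frac12\ln\ln\tau_B$ plus a constant, up to an arbitrarily small shift of the level $c$.

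\begin{thebibliography}{99}
\bibitem{foothessian} Place $N/2$ particles at each of two points, at a separation where the pair potential has a direction of negative curvature, and displace the two groups oppositely.
\end{thebibliography}

\end{document}
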